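# Recurrence and functional inequalities for stable Lévy-type operators with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the operator
$$\mathcal L=a(x)\Delta^{\alpha/2}+b(x)\frac{d}{dx}$$
on $\mathbb R$, for every $\alpha\in(0,2)$ and with no condition on the sign or growth of the drift. This operator is symmetric only when $b=0$. We prove that the energy of $u$ is comparable to an explicit square function of $\mathcal Lu$, with constants depending only on $\alpha$. From this we obtain necessary and sufficient conditions for recurrence, exponential convergence in $L^2$, compactness of the resolvent, and inequalities of logarithmic Sobolev and Nash type. The conditions use averages of the stationary measure over intervals. For $\alpha=1$ they are given in closed form in terms of $a$ and $b$.

## 1. Introduction and main results

Functional inequalities describe the long-time behaviour of a Markov process, and they are most useful when one can decide whether they hold. For one-dimensional diffusions this is possible. Chen [4, Table 5.1] lists necessary and sufficient conditions for recurrence, ergodicity, and the Poincaré, logarithmic Sobolev and Nash inequalities.

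We first recall why diffusions are tractable. Let $\mathcal A=a\,d^2/dx^2+b\,d/dx$, $C(x)=\int_0^xb/a$ and $\mu(dx)=e^{C(x)}dx/a(x)$. For $u\in C_c^\infty$,
$$-\int u\,\mathcal Au\,d\mu=\int e^{-C(x)}\Big(\int_x^\infty\mathcal Au\,d\mu\Big)^2dx.\tag{1.1}$$
This identity reduces the functional inequalities to Hardy inequalities.

Huang and Wang [8] considered the corresponding jump operator
$$\mathcal L=a(x)\Delta^{\alpha/2}+b(x)\frac d{dx}.$$
They showed that it is symmetric only if $b=0$. For $b=0$ and $\alpha\in(1,2)$ they completed the table of criteria, following [5, 16].

With a drift, the known results are mainly sufficient conditions of Lyapunov type, which restrict the sign and size of $b$ at infinity [7, 9, 12, 17]. The Green function estimates of [2] treat the drift as a perturbation. Poincaré inequalities for the symmetric part [15] also give only sufficient conditions; see Example 1.6. The aim of this paper is to find a substitute for (1.1) that holds for an arbitrary drift, and to derive the criteria from it.

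Throughout, $\alpha\in(0,2)$, $a$ is continuous and positive, and $\beta:=b/a$ is locally Lipschitz. Let $Z$ be the symmetric stable process with generator $\Delta^{\alpha/2}$ and Lévy density $j(t)=C_\alpha|t|^{-1-\alpha}$. Let $Y$ solve $dY=\beta(Y)dt+dZ$ up to explosion. The process $X$ of $\mathcal L$ is $Y$ time-changed by the inverse of $\int_0^sa(Y_t)^{-1}dt$, and $P_t$ is its semigroup.

We call $X$ **recurrent** if, from every starting point, $Y$ almost surely does not explode and spends infinite time in $[-1,1]$. We call $X$ **ergodic** if $P_t(x,\cdot)$ converges in total variation to one probability measure for all $x$.

A **stationary measure** is a nonzero measure $\nu$ with $\int(1+|x|)^{-1-\alpha}d\nu<\infty$ and
$$\int(\Delta^{\alpha/2}\phi+\beta\phi')\,d\nu=0,\qquad\phi\in C_c^\infty.$$
We put $\mu=a^{-1}\nu$. Fix an even $\eta\in C_c^\infty$ that is supported in $[-1,1]$, is positive on $(-1,1)$ and has integral one. Write $\eta_r=r^{-1}\eta(\cdot/r)$. For $z\in\mathbb R$ and $r>0$ define
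$$p(z,r)=\int\frac{r\,a(x)\,\mu(dx)}{(r+|x-z|)^{1+\alpha}},\qquad q(z,r)=\int\eta_r(x-z)\,b(x)\,\mu(dx),\qquad W=\frac p{p^2+q^2}.$$
Thus $p$ measures the stationary jump activity at scale $r$, and $q$ is the averaged flux of the drift. For constant coefficients, $rW$ is comparable to the real part of the reciprocal of the symbol of $-\mathcal L$ at frequency $1/r$.

With $d\omega=r^{-2}dz\,dr$ on the upper half-plane, set
$$\mathscr R(f)=\iint W(z,r)\Big(\int\eta\Big(\frac{y-z}r\Big)f(y)\,\mu(dy)\Big)^2d\omega,\qquad h(x)=\int_1^{x\vee1}W(0,r)\frac{dr}r.$$

Our first main result is the substitute for (1.1).

**Theorem 1.1 (Energy estimate).** *There is a constant $C$, depending only on $\alpha$, such that for every stationary measure and every $u\in C_c^\infty$,*
$$C^{-1}\mathscr R(\mathcal Lu)\le-\int u\,\mathcal Lu\,d\mu\le C\,\mathscr R(\mathcal Lu).$$
*If $X$ is ergodic with invariant probability $\mu$, the same holds for all $u$ in the domain of the $L^2(\mu)$-generator.*

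In the ergodic case, the asymptotic variance of $\int_0^tf(X_s)ds$ is therefore comparable to $\mathscr R(f)$ for every $f$ in the range of $\mathcal L$, uniformly in the coefficients.

**Theorem 1.2 (Recurrence and ergodicity).** *The process is recurrent if and only if there is a stationary measure with $h(\infty)=\infty$. In this case the stationary measure is unique up to a constant factor, and $X$ is ergodic if and only if $\mu(\mathbb R)<\infty$.*

Now let $X$ be ergodic and $\mu(\mathbb R)=1$. Let $\mathscr I$ be the family of dyadic intervals $I$ with $|I|\le1\vee\operatorname{dist}(I,0)$. Let $W_I=W(z_I,|I|)$, where $z_I$ is the centre of $I$, and let $H_x=\{|y|>x\}$. For $J\in\mathscr I$ and $x\ge1$ put
$$\delta_J=\frac1{\mu(J)}\sum_{I\in\mathscr I,\ I\subset J}W_I\,\mu(I)^2,\qquad\delta_{H_x}=h(x)\,\mu(H_x).$$
Let $\delta(v)$ be the supremum of $\delta_A$ over all these sets $A$ with $\mu(A)\le v$.

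Let $N$ be a Young function such that $N(t)/t^2$ is non-increasing and $N(t)/t^s$ is non-decreasing for some $s>1$. Denote by $\|\cdot\|_N$ its gauge norm on $(\mathbb R,\mu)$, and by $\|\cdot\|_N^*$ the dual norm. Put $\vartheta(v)=v^{-1}N^{-1}(1/v)^{-2}$. Finally, let $\mathscr D$ be the set of bounded Borel $u$ such that $P_tu-u=\int_0^tP_sg\,ds$ for some bounded Borel $g=:\mathcal Lu$. This is a core for the $L^2(\mu)$-generator.

**Theorem 1.3 (Functional inequalities).** *Let $X$ be ergodic.*

1. *There are $C,\lambda>0$ with $\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}\le Ce^{-\lambda t}$ if and only if $\delta(1)<\infty$.*
2. *The resolvent is compact on $L^2(\mu)$ if and only if $\delta(1)<\infty$ and $\delta(0+)=0$.*
3. *The inequality*
$$\|u-\mu(u)\|_N^*\le C\|\mathcal Lu\|_N,\qquad u\in\mathscr D,\tag{1.2}$$
*holds for some $C$ if and only if $\sup_{0<v\le1}\delta(v)/\vartheta(v)<\infty$.*

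When $b=0$, duality shows that (1.2) is the Orlicz–Poincaré inequality used in [8]. The choice $N(t)=t^2/\log^\xi(e+t)$ then gives the logarithmic Sobolev inequality for $\xi=1$, and its interpolations with the Poincaré inequality for $0<\xi<1$. The choice $N(t)=t^{2\epsilon/(\epsilon+2)}$ gives the Nash inequality of dimension $\epsilon>2$. We keep these names in the following table.

| Property | Criterion |
|---|---|
| Recurrence | $h(\infty)=\infty$ for some stationary measure |
| Ergodicity | recurrence and $\mu(\mathbb R)<\infty$ |
| Exponential convergence in $L^2$ | $\delta(1)<\infty$ |
| Compact resolvent | $\delta(1)<\infty$ and $\delta(0+)=0$ |
| Logarithmic Sobolev type and interpolations | $\sup_v\delta(v)\log^\xi(e/v)<\infty$ |
| Nash type | $\sup_v\delta(v)v^{-2/\epsilon}<\infty$ |

For Cauchy noise everything can be written in terms of the coefficients. For $\operatorname{Im}\zeta>0$ let
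$$F(\zeta)=\exp\Big[-\frac1\pi\int\Big(\frac1{t-\zeta}-\frac t{1+t^2}\Big)\arctan\frac{b(t)}{a(t)}\,dt\Big].$$
This function extends continuously to $\mathbb R$.

**Theorem 1.4 (Cauchy noise).** *Let $\alpha=1$. The process is recurrent if and only if $\int_1^\infty\operatorname{Re}\big(1/F(ir)\big)\,dr/r=\infty$. In this case*
$$\mu(dx)=\frac{|F(x)|\,dx}{\sqrt{a(x)^2+b(x)^2}},\qquad W(z,r)\asymp\operatorname{Re}\frac1{F(z+ir)},$$
*up to the normalization of $\mu$.*

The formula for $\mu$ is a half-plane version of one known for obliquely reflected Brownian motion [3], and the recurrence statement is close to the criteria of Rogers [11]. The point of Theorem 1.4 is that it makes the whole table explicit.

**Remark 1.5.** (a) The intervals $J$ can be omitted from the definition of $\delta$ whenever
$$\sum_{I\in\mathscr I,\ I\ni y}W_I\le C\,(1+h(|y|)),\qquad y\in\mathbb R.\tag{1.3}$$
For $b=0$ and $\alpha\in(1,2)$ we have $W=c\,r^{\alpha-1}$, so (1.3) holds. Theorem 1.3 then reduces to the criteria of [8, 16].

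(b) For $\alpha\ne1$ we have no closed formula for $\nu$ in terms of $\beta$. The converse is explicit. A positive $w\in C^2$ with $\int(1+|x|)^{-1-\alpha}w\,dx<\infty$ is a stationary density exactly when $\beta w=c+\int_0^x\Delta^{\alpha/2}w$. Drifts of this form are used for sampling in [7].

(c) We do not characterize strong ergodicity or rates in total variation. Without symmetry, we do not claim that (1.2) is equivalent to hypercontractivity or ultracontractivity.

**Example 1.6.** Let $\alpha\in(1,2)$ and $\mathcal L=a(x)(\Delta^{\alpha/2}-x\,d/dx)$. Then $\nu$ has density comparable to $(1+|x|)^{-1-\alpha}$, condition (1.3) holds, and $h(x)\asymp x^\alpha$ for $x\ge2$.

For $a(x)=\log^\gamma(e+|x|)$, exponential convergence holds if and only if $\gamma\ge0$. The resolvent is compact if and only if $\gamma>0$. The logarithmic Sobolev type inequality holds if and only if $\gamma\ge1$.

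For a suitable other $a$, exponential convergence holds although the Poincaré inequality $\operatorname{Var}_\mu(u)\le-C\mu(u\mathcal Lu)$ fails.

The proof of Theorem 1.1 uses stationarity to eliminate the drift, up to the single number $q(z,r)$ at each place and scale. The remaining antisymmetric term is removed by an integration by parts, in the spirit of the commutator arguments of hypocoercivity [14]. We also use classical tools: Calderón's reproducing formula, splitting [10], and Sawyer's testing argument [13].

Section 2 contains preliminary estimates. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5. Section 6 treats Cauchy noise and the example. In Sections 2.1 and 3, implicit constants depend only on $\alpha$ and on fixed bump functions. Elsewhere they may depend on the process and on $N$.

## 2. Stationary measures and regeneration

### 2.1. Estimates for the weight

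Write
$$\Phi=\sqrt{p^2+q^2},\qquad\pi_{z,r}(x)=r(r+|x-z|)^{-1-\alpha},$$
so that $p=\nu(\pi_{z,r})$. Set
$$\Gamma(u,v)(x)=\int(u(y)-u(x))(v(y)-v(x))j(y-x)\,dy,\qquad\Gamma(u)=\Gamma(u,u),\qquad\mathscr E(u)=\tfrac12\nu(\Gamma(u)).$$

A stationary measure has full support. Otherwise, testing with a nonzero $\phi\ge0$ supported off $\operatorname{supp}\nu$ would give a positive integral.

**Lemma 2.1.** *(a) We have $r|\nabla p|+r|\nabla q|\lesssim p$. Hence $\Phi$ and $W$ change by bounded factors when $z$ moves by $O(r)$ and $r$ changes by a bounded factor.*

*(b) There is $\gamma<2$ such that $W(z,r)\lesssim(r/s)^\gamma W(z,s)$ for $s\le r$.*

*Proof.* (a) The bound for $p$ holds for its kernel. Applying $r\partial_z$ or $r\partial_r$ to $\eta_r(\cdot-z)$ gives $-\phi'$, where $\phi=\chi((\cdot-z)/r)$ and $\chi=\eta$ or $\chi=t\eta(t)$. Stationarity and $|\Delta^{\alpha/2}\phi|\lesssim\pi_{z,r}$ give the bound for $q$.

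(b) Fix $z$. The function $p(t)/t$ decreases and $t^\alpha p(t)$ increases. So $p(s)\ge(s/r)p(r)$, and for $s\le t\le r$,
$$p(t)^2\le(r/s)^{1\vee\alpha}p(s)p(r).$$
By (a), $\Phi(s)\le\Phi(r)+C\int_s^rp(t)\,dt/t$. Dividing by $\sqrt{p(s)}$ and using $p(r)\le1/W(r)$, we obtain
$$W(s)^{-1/2}\lesssim(r/s)^{(1\vee\alpha)/2}\big(1+\log(r/s)\big)W(r)^{-1/2}.$$
Any $\gamma\in(1\vee\alpha,2)$ works. $\square$

Let $k(t)=tj(t)/\alpha$, so that $k'=-j$, and put
$$Kg(x)=\int\big(g(y)-g(x)\mathbf 1_{\{|y-x|<1\}}\big)k(y-x)\,dy.$$
Integration by parts gives $\Delta^{\alpha/2}\phi=K\phi'$. Stationarity therefore means that
$$\int g\beta\,d\nu=-\int Kg\,d\nu\tag{2.1}$$
for all $g\in C_c^\infty$ with $\int g\,dy=0$.

**Lemma 2.2.** *Identity (2.1) holds for every bounded Borel $g$ with compact support, zero integral, and $\Gamma(g)\in L^1_{\rm loc}(\nu)$.*

*Proof.* Apply (2.1) to $g*\eta_\varepsilon$. We have
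$$|g*\eta_\varepsilon(x)-g(x)|^2\lesssim\varepsilon^\alpha\Gamma(g)(x),\tag{2.2}$$
so the left side converges. On the right, $k$ is replaced by the odd kernel $k*\eta_\varepsilon$, which is bounded by $C|k|$ and tends to $k$ away from zero. By Cauchy–Schwarz and $\alpha<2$,
$$\int_{|y-x|<1}|g(y)-g(x)|\,|k(y-x)|\,dy\lesssim\Gamma(g)(x)^{1/2}.$$
For large $|x|$, the zero integral gives $K(g*\eta_\varepsilon)(x)=O(|x|^{-1-\alpha})$ uniformly in $\varepsilon$. Dominated convergence applies. $\square$

### 2.2. Regeneration

Let $m$ be the uniform distribution on $[-1,1]$. Fix a continuous $V\ge0$, positive on $[-1,1]$ and supported in $[-2,2]$, such that
$$V(x)m(dy)\le\tfrac12a(x)j(y-x)dy.$$
Using independent uniform variables, mark some jumps of $X$ so that marked jumps have intensity $V(X_{t-})\,dt\,m(dy)$. Let $T$ be the first marked jump time, and put
$$Gf(x)=\mathbb E_x\int_0^Tf(X_t)\,dt.$$
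On $\{T<\infty\}$, $X_T$ has law $m$ and is independent of the past. The law of $T$ on $(0,\infty)$ has density $\mathbb E_x[V(X_t);t<T]$. In particular $GV(x)=\mathbb P_x(T<\infty)$.

**Lemma 2.3.** *(a) If $f$ is bounded and compactly supported, then $Gf$ is bounded.*

*(b) The process is recurrent if and only if $m(GV)=1$. In this case $GV\equiv1$, the measure $\mu_0=mG$ is invariant, and $a\mu_0$ is stationary. The process is ergodic if and only if it is recurrent and $\mu_0$ is finite.*

*Proof.* (a) From any point of a compact set, with probability bounded below, $X$ jumps into $[-1,1]$ and makes a marked jump within unit time. The Markov property bounds the expected occupation time of the set before $T$.

(b) Suppose $m(GV)<1$. Then the expected number of marked jumps, $\mathbb E_x\int_0^\infty V(X_t)dt$, is bounded. This excludes recurrence. It also excludes ergodicity, since an invariant probability charges every interval.

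Suppose $m(GV)=1$. Under $\mathbb P_m$ the marked jumps never stop. Jumps reach every set of positive Lebesgue measure, so $GV=1$ almost everywhere. Solutions of the equation for $Y$ driven by the same noise stay ordered. Every solution thus lies between two non-exploding ones, and does not explode. Its position after the first jump of size greater than one has a density, so $GV\equiv1$. The successive cycles give recurrence.

Invariance of $\mu_0$ and the last assertion are standard for regenerative processes whose cycle length has a density [1, Chapters VI and VII]. For $0\le\phi\in C_c^\infty$, the negative part of $\mathcal L\phi$ is bounded and compactly supported. Dynkin's formula over one cycle and monotone convergence give $\mu_0(\mathcal L\phi)=0$. Since $\mathcal L\phi\asymp a|x|^{-1-\alpha}$ at infinity when $\phi\ne0$, the measure $a\mu_0$ is stationary. $\square$

Let $X$ be ergodic, and let $f$ and $Gf$ be bounded. If $n_t$ counts the marked jumps, then $Gf(X_t)+\int_0^tf(X_s)ds-m(Gf)n_t$ is a martingale. Hence
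$$Gf\in\mathscr D,\qquad\mathcal LGf=m(Gf)V-f,\qquad m(Gf)=\mu(f)/\mu(V).\tag{2.3}$$
The last identity holds for all $f\ge0$.

**Lemma 2.4.** *Suppose that $\nu$ is stationary and $u\in C_c^\infty$, or that $X$ is ergodic and $u\in\mathscr D$. Then $\mu(\mathcal Lu)=0$, and for $\phi\in C_c^\infty$,*
$$\mathscr E(u)=-\mu(u\mathcal Lu),\qquad-\mu(\phi\mathcal Lu)=\mu(u\mathcal L\phi)+\nu(\Gamma(\phi,u)).\tag{2.4}$$

*Proof.* In the first case, test stationarity with $u$, $u^2$ and $\phi u$.

In the second case, $u=R_1g$ for a bounded $g$, where $R_\lambda$ is the resolvent. Consider the martingale $M_t=u(X_t)-u(X_0)-\int_0^t\mathcal Lu(X_s)ds$. It is purely discontinuous, as are all local martingales in the filtration of $Z$.

Its jumps are $u(X_t)-u(X_{t-})$. For continuous $g$ this holds because $u$ is continuous, by the continuous dependence of $Y$ on its starting point. Doob's inequality and the monotone class theorem extend it to Borel $g$.

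Thus $\langle M\rangle_t=\int_0^t(a\Gamma(u))(X_s)ds$, and the bracket of $M$ with the martingale of $\phi$ is $\int_0^t(a\Gamma(\phi,u))(X_s)ds$. Apply Itô's product formula to $u^2$ and $\phi u$, and take expectations under $\mathbb P_\mu$. $\square$

## 3. The energy estimate

In this section $u$ is as in Lemma 2.4 and $f=-\mathcal Lu$. We begin with a square function estimate.

**Lemma 3.1.** *Let $\kappa_{z,r}(x,y)$ be measurable kernels with the following properties.*

- *If $|x-z|<2r$, then $|\kappa_{z,r}(x,y)|\lesssim(1\wedge|y-x|/r)\,j(y-x)$.*
- *If $|x-z|\ge2r$, then $\kappa_{z,r}(x,\cdot)$ is supported in $[z-r,z+r]$, has integral zero, and satisfies $|\kappa_{z,r}|+r|\partial_y\kappa_{z,r}|\lesssim|x-z|^{-1-\alpha}$.*

*Put $\Theta_{z,r}(x)=\int(u(y)-u(x))\kappa_{z,r}(x,y)\,dy$. Then*
$$\iint\frac{\nu(\Theta_{z,r})^2}{p(z,r)}\,d\omega\lesssim\mathscr E(u).$$

*Proof.* By Cauchy–Schwarz, $\nu(\Theta_{z,r})^2/p\le\nu(\Theta_{z,r}^2/\pi_{z,r})$. It suffices to show, for fixed $x$, that
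$$\iint\frac{\Theta_{z,r}(x)^2}{\pi_{z,r}(x)}\,d\omega\lesssim\Gamma(u)(x).\tag{3.1}$$
Write $v=u-u(x)$, and fix $0<\varepsilon<\alpha\wedge(2-\alpha)$.

For $|x-z|<2r$ we have $\pi_{z,r}(x)\asymp r^{-\alpha}$, and Cauchy–Schwarz gives
$$\Theta_{z,r}(x)^2\lesssim r^{-\alpha}\int v(y)^2j(y-x)\Big(\frac{|y-x|}r\wedge\frac r{|y-x|}\Big)^\varepsilon dy.$$
Integrating in $z$ and then in $r$ bounds this part of (3.1).

For the other part, restrict to $s\le|x-z|<2s$, where $s$ is a power of two. Then $\pi_{z,r}(x)\asymp rs^{-1-\alpha}$ and $\kappa_{z,r}(x,\cdot)=rs^{-1-\alpha}\psi_{z,r}$. Here $\psi_{z,r}$ has integral zero and satisfies $r|\psi_{z,r}|+r^2|\psi_{z,r}'|\lesssim1$. It is supported in $[z-r,z+r]$, which is contained in $B_s:=\{s/2\le|y-x|\le3s\}$.

For $r'\le r$ these properties give
$$|\langle\psi_{z,r},\psi_{z',r'}\rangle|\lesssim r'r^{-2}\mathbf 1_{\{|z-z'|\le2r\}}.$$
Schur's test therefore yields the Littlewood–Paley inequality
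$$\iint\langle v,\psi_{z,r}\rangle^2\frac{dz\,dr}r\lesssim\int_{B_s}v^2dy.$$
The contribution to (3.1) is at most $Cs^{-1-\alpha}\int_{B_s}v^2dy$. Sum over $s$. $\square$

For a smooth $\chi$ supported in $[-1,1]$, let $\phi=\chi((\cdot-z)/r)$ and define functions of $(z,r)$ by
$$S_\chi=\mu(\phi f),\qquad A_\chi=\int u\phi'\,dy,\qquad e_\chi=\sqrt p\,|A_\chi|+\frac{|S_\chi-qA_\chi|}{\sqrt p}.$$
The next proposition is where the drift is eliminated.

**Proposition 3.2.** *We have $\iint e_\chi^2\,d\omega\lesssim\mathscr E(u)$, and*
$$\sqrt W\,|S_\chi|\le e_\chi,\qquad\Big|A_\chi-\frac{qS_\chi}{\Phi^2}\Big|\le\sqrt W\,e_\chi.\tag{3.2}$$

*Proof.* Let $\Lambda=\eta_r(\cdot-z)$. Lemma 2.2 applies to $g=u\phi'-A_\chi\Lambda$, and gives
$$\int u\phi'\beta\,d\nu=qA_\chi-\nu\big(K(u\phi')\big)+A_\chi\,\nu(K\Lambda).$$
Insert this in (2.4), and use $\Delta^{\alpha/2}\phi=K\phi'$ and $A_\chi=\int(u(y)-u(x))\phi'(y)dy$. We get $S_\chi-qA_\chi=\nu(\Theta_{z,r})$, for the kernel
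$$\kappa_{z,r}(x,y)=(\phi(y)-\phi(x))\,j(y-x)+\phi'(y)\big[K\Lambda(x)-k(y-x)\big].$$

We check the hypotheses of Lemma 3.1. For $|x-z|<2r$, the required bound follows from $|\phi'|\lesssim1/r$ and $|K\Lambda|\lesssim r^{-\alpha}$.

For $|x-z|\ge2r$ we have $\phi(x)=0$, and the kernel has integral zero in $y$ because $k'=-j$. Moreover, for $|y-z|\le r$,
$$K\Lambda(x)-k(y-x)=\int\Lambda(t)\big(k(t-x)-k(y-x)\big)dt=O\big(r|x-z|^{-1-\alpha}\big).$$
The $y$-derivative of this expression is $j(y-x)$. The remaining bounds follow.

The kernel $\pi_{z,r}(x)\phi'(y)$ also satisfies the hypotheses, and for it $\nu(\Theta_{z,r})=pA_\chi$. Two applications of Lemma 3.1 prove the first assertion.

The first inequality in (3.2) follows from $Wq^2\le p$ and $W\le1/p$. The second follows from
$$A_\chi-\frac{qS_\chi}{\Phi^2}=\frac{p^2A_\chi+q(qA_\chi-S_\chi)}{\Phi^2}.\qquad\square$$

**Proof of Theorem 1.1.** Write $S=S_\eta$, so that $\mathscr R(f)=\iint WS^2d\omega$. Proposition 3.2 gives $\mathscr R(f)\lesssim\mathscr E(u)$.

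For the converse we use Calderón's formula. Since $(\eta*\eta)'$ is odd, we can write $(\eta*\eta)'(t)=-ct\Psi(t)$, with $\Psi\in C_c^\infty$ and $\int\Psi=1$. Here $c$ is a positive multiple of $\int|\xi||\hat\eta(\xi)|^2d\xi$. Put $\Psi_r=r^{-1}\Psi(\cdot/r)$. By Fubini,
$$\frac1r\int A_{\eta'}S\,dz=c\,r\partial_r\,\mu\big(f\cdot(u*\Psi_r)\big).$$
As $r\to0$, $\mu(f\cdot(u*\Psi_r))\to\mu(fu)$, by the argument for (2.2). As $r\to\infty$ it tends to zero, because $\mu(f)=0$ and $u*\Psi_r-u*\Psi_r(0)\to0$ boundedly and pointwise. Hence
$$-c\,\mathscr E(u)=\lim_{\varepsilon\to0}\int_\varepsilon^{1/\varepsilon}\int A_{\eta'}S\,dz\,\frac{dr}{r^2}.\tag{3.3}$$

By (3.2), replacing $A_{\eta'}$ with $qS_{\eta'}/\Phi^2$ in (3.3) produces an error of at most $C\sqrt{\mathscr R(f)\mathscr E(u)}$. Since $S_{\eta'}=-r\partial_zS$, integration by parts gives, for almost every $r$,
$$\int\frac{qS_{\eta'}S}{\Phi^2}\,dz=\frac r2\int S^2\,\partial_z\Big(\frac q{\Phi^2}\Big)dz.\tag{3.4}$$

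To justify (3.4), take $r$ with $\int WS^2dz<\infty$. It suffices to show that $\liminf S^2/\Phi=0$ as $z\to+\infty$ and as $z\to-\infty$. Otherwise $S^2\ge c'\Phi$ on a half-line, and then $p/\Phi$ is integrable there. Since $|r\partial_z\log\Phi|\lesssim p/\Phi$, the function $\Phi$ has a positive limit. This contradicts $S\to0$, which holds because $f\in L^1(\mu)$.

By Lemma 2.1, $|r\partial_z(q/\Phi^2)|\lesssim W$. Thus (3.3) and (3.4) give
$$\mathscr E(u)\lesssim\mathscr R(f)+\sqrt{\mathscr R(f)\mathscr E(u)}.$$
As $\mathscr E(u)$ is finite, $\mathscr E(u)\lesssim\mathscr R(f)$.

Finally, let $u_n\in\mathscr D$ converge in the graph norm of the $L^2(\mu)$-generator. The corresponding functions $S$ converge pointwise. They are Cauchy in $L^2(W\,d\omega)$, by the estimate for $u_n-u_l$. So both inequalities pass to the limit. $\square$

## 4. Recurrence

A stationary measure is not known in advance to be invariant. We therefore approximate potentials by test functions.

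**Lemma 4.1.** *Let $a\equiv1$, let $\nu$ be stationary, and let $0\le f\in C_c$ be nonzero. Put $g=m(Gf)V-f$. There are uniformly bounded $0\le w_n\in C_c^\infty$ such that $\mathcal Lw_n\to g$ locally uniformly and $\nu\big((g-\mathcal Lw_n)^+\big)\to0$.*

*Proof.* Let $n$ be so large that $f$ and $V$ are supported in $[-n+2,n-2]$. Choose a bounded Lipschitz $\beta_n$ equal to $\beta$ on $[-n-1,n+1]$. Let $Y^n$ be the corresponding Feller process, with generator $\mathcal L_n$.

The space $C_c^\infty$ is a core for $\mathcal L_n$. To see this, let $L$ be the Lipschitz constant of $\beta_n$, let $\lambda>2L$, and let $\tilde\beta$ be a mollification of $\beta_n$. For $\phi\in C_c^\infty$, differentiating the flow shows that the $\lambda$-resolvent $v$ of $\phi$ for the drift $\tilde\beta$ lies in $C_0^2$, with $\|v'\|_\infty\le\|\phi'\|_\infty/(\lambda-L)$. Hence $(\lambda-\mathcal L_n)v=\phi+(\tilde\beta-\beta_n)v'\to\phi$ as $\tilde\beta\to\beta_n$. So $C_0^2$ is a core, and $C_c^\infty$ is dense in it.

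For $B>0$ put $U(x)=1/n+B\,(1\wedge\operatorname{dist}(x,[-n,n]))$, and let
$$u(x)=\mathbb E_x\int_0^T\exp\Big(-\int_0^tU(Y^n_s)ds\Big)f(Y^n_t)\,dt.$$
Then $u$ lies in the domain of $\mathcal L_n$, and
$$\mathcal L_nu=Uu+m(u)V-f.\tag{4.1}$$

Since $\beta_n$ is bounded, $u\le\rho\|u\|_\infty$ outside $(-n-1,n+1)$, where $\rho\to0$ as $B\to\infty$. Stopping at the exit from this interval gives $u\le Gf+\rho\|u\|_\infty$. So for $\rho\le1/2$ we have $\|u\|_\infty\le2\|Gf\|_\infty$.

Stopping at the exit from $(-n,n)$ gives a lower bound for $u$ that does not depend on $B$. It increases to $Gf$ as $n\to\infty$. On $[-n+1,n-1]$ it is at least some $c_n>0$, because an unmarked jump can reach $\{f>0\}$.

Take $\varepsilon<\min(c_n/4,1/n)$, and then $B$ so large that $\rho\|u\|_\infty<\varepsilon/2$. With these choices $m(u)\to m(Gf)$ as $n\to\infty$. Let $\Psi$ be smooth and convex, zero on $(-\infty,\varepsilon]$, and equal to $t-3\varepsilon/2$ for $t\ge2\varepsilon$. Put $w_n=\Psi(\tilde u)$, where $\tilde u\in C_c^\infty$ is close to $u$ in graph norm.

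The functions $w_n$ and $\Psi'(\tilde u)$ vanish outside $(-n-1,n+1)$, and $\Psi'(\tilde u)=1$ on $[-n+1,n-1]$. By convexity,
$$\mathcal Lw_n\ge\Psi'(\tilde u)\,\mathcal L_n\tilde u.$$
On $[-n+2,n-2]$ we also have $\mathcal Lw_n=\mathcal L_n\tilde u+O(\varepsilon)$. Both conclusions now follow from (4.1), once $\tilde u$ is close enough to $u$. $\square$

**Proof of Theorem 1.2.** (1) *Sufficiency and uniqueness.* We may take $a\equiv1$. Let $\nu$ be stationary, and apply Lemma 4.1. From $\nu(\mathcal Lw_n)=0$ we get
$$\nu(f)\ge\nu(V)\,m(Gf).\tag{4.2}$$
Also $\mathscr E(w_n)=-\nu(w_n\mathcal Lw_n)$ is bounded. Theorem 1.1 and Fatou's lemma give $\mathscr R(g)<\infty$.

Take $f=V$, so that $g=(m(GV)-1)V$. Restricting the integral that defines $\mathscr R(V)$ to $r\ge8$ and $|z|\le r/4$ shows that
$$\mathscr R(V)\gtrsim\int_8^\infty W(0,r)\frac{dr}r.$$
Hence $h(\infty)=\infty$ forces $m(GV)=1$, which is recurrence.

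In the recurrent case, (4.2) shows that $\nu-\nu(V)\mu_0$ is a nonnegative measure. It satisfies the stationarity equation and gives no mass to $\{V>0\}$. Since stationary measures have full support, it is zero. Together with Lemma 2.3, this proves uniqueness and the criterion for ergodicity.

(2) *Necessity.* Let the process be recurrent. Keeping $\beta$ fixed, choose $a$ so that $\mu$ is a probability. Suppose that $h(\infty)<\infty$. By Lemma 2.1, $|r\partial_r(1/\Phi)|\lesssim W$, so $1/\Phi(0,r)$ is bounded for $r\ge1$.

For $u\in\mathscr D$ put $\bar u(z,r)=u*\eta_r(z)$. Then $r\partial_z\bar u=-A_\eta$ and $r\partial_r\bar u=-A_{t\eta}$. By (3.2), $|A_\chi|\le|S_\chi|/\Phi+\sqrt W e_\chi$. Integrating along the rays $r=\sigma z$, and using Lemma 2.1 and Cauchy–Schwarz, we obtain
$$\int_{1/4}^{1/2}\int_4^\infty\Big|\frac d{dz}\bar u(z,\sigma z)\Big|\,dz\,d\sigma\lesssim\mu(|\mathcal Lu|)+\sqrt{h(\infty)\mathscr E(u)}.\tag{4.3}$$

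For $n\ge3$ let
$$u_n(x)=1-\mathbb E_x\exp\Big(-c_n\int_0^T\mathbf 1_{[n,8n]}(X_t)dt\Big),$$
with $c_n$ so large that $u_n\ge3/4$ on $[2n,6n]$. Since $T<\infty$ almost surely, $u_n\to0$ pointwise. The Markov property gives $u_n=Gf_n$, where $f_n=c_n\mathbf 1_{[n,8n]}(1-u_n)$. By (2.3),
$$\mathscr E(u_n)\le\mu(|\mathcal Lu_n|)\le2\mu(V)\,m(u_n)\longrightarrow0.$$
But $\bar u_n(4,4\sigma)\to0$ and $\bar u_n(4n,4n\sigma)\ge3/4$. This contradicts (4.3). $\square$

## 5. Functional inequalities

In this section $X$ is ergodic and $\mu(\mathbb R)=1$. For $f\ge0$ put
$$\mathscr R_0(f)=\sum_{I\in\mathscr I}W_I\,\mu(f\mathbf 1_I)^2,\qquad\mathscr R_+(f)=\mathscr R_0(f)+\int_1^\infty\mu(f\mathbf 1_{H_s})^2dh(s)+\mu(f)^2.$$
Since $W_I\lesssim|I|^\alpha/\nu(I)$, we have $\mathscr R_+(V)<\infty$.

Call the intervals of $\mathscr I$ and the sets $H_x$, $x\ge1$, *test sets*. For a test set $A$ let $g_A=\mathbf 1_A-\mu(A)V/\mu(V)$.

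**Lemma 5.1.** *If $\mu(g)=0$, then $\mathscr R(g)\lesssim\mathscr R_+(|g|)$. For every test set $A$,*
$$\mu(A)\,\delta_A\lesssim\mathscr R(g_A)+\mu(A)^2.\tag{5.1}$$

*Proof.* Let $\Omega=\{(z,r):r<1\vee|z|/4\}$. We claim that, for $f\ge0$, the part of $\mathscr R(f)$ over $\Omega$ is comparable to $\mathscr R_0(f)$.

For the upper bound, cover $[z-r,z+r]$ by boundedly many dyadic intervals with length in $(r/2,r]$. These belong to $\mathscr I$. For the lower bound, divide each $I\in\mathscr I$ into 32 equal intervals $I'$, and integrate over the boxes $I'\times[2|I'|,4|I'|]\subset\Omega$. In both directions, Lemma 2.1(a) compares the weights. The claim and the triangle inequality give (5.1) for $A\in\mathscr I$.

Outside $\Omega$ we have $W(z,r)\asymp W(0,r)$. Since $\mu(g)=0$,
$$\Big|\int\eta\Big(\frac{y-z}r\Big)g\,d\mu\Big|\lesssim\int\Big(1\wedge\frac{|y|}r\Big)|g|\,d\mu=\frac1r\int_0^r\tau(s)\,ds,\qquad\tau(s):=\mu(|g|\mathbf 1_{H_s}).$$
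Lemma 2.1(b) gives, for $r\ge1$,
$$\frac{\sqrt{W(0,r)}}r\int_0^r\tau\,ds\lesssim r^{\gamma/2-1}\mu(|g|)+\int_1^r\Big(\frac sr\Big)^{1-\gamma/2}\sqrt{W(0,s)}\,\tau(s)\frac{ds}s.$$
As $\gamma<2$, Young's inequality in $L^2(dr/r)$ proves the first assertion.

Finally let $A=H_x$. For $x\le32$, (5.1) is trivial. For $x>32$, restrict $\mathscr R(g_A)$ to $8\le r\le x/2$ and $|z|\le r/4$. There the bump misses $H_x$ and is bounded below on the support of $V$. Hence
$$\mathscr R(g_A)\gtrsim\mu(A)^2\big(h(x/2)-h(8)\big)\gtrsim\mu(A)^2h(x).\qquad\square$$

For $f\ge0$, let $f^*(y)$ be the supremum of the $\mu$-averages of $f$ over the test sets containing $y$. Put $\ell(t)=\mu(f^*>t)$. In each of the two families of test sets, any two members are nested or disjoint. Therefore $\ell(t)\le2\mu(f)/t$. By interpolation with the trivial $L^\infty$ bound, $\|f^*\|_N\lesssim\|f\|_N$.

**Lemma 5.2.** *For $f\ge0$,*
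$$\mu(fGf)\lesssim\mathscr R_+(f)\lesssim\mu(f)^2+\int_0^\infty t\,\ell(t)\,\delta(\ell(t))\,dt.$$

*Proof.* For the first inequality we may assume, by monotone convergence, that $f$ is bounded and compactly supported. Let $w=Gf$. By (2.3) and (2.4),
$$\mu(fw)=\mathscr E(w)+m(w)\mu(Vw),\qquad m(w)=\mu(f)/\mu(V).$$
The choice of $V$ gives $\mu\big(V(w-m(w))^2\big)\le2\mathscr E(w)$. Hence $\mu(fw)\lesssim\mathscr E(w)+\mu(f)^2$. Theorem 1.1 and Lemma 5.1 give
$$\mathscr E(w)\lesssim\mathscr R_+\big(f+m(w)V\big)\lesssim\mathscr R_+(f).$$

For the second inequality fix $t>0$. Consider the intervals $I\in\mathscr I$ on which the average of $f$ exceeds $t$. The maximal ones are disjoint and lie in $\{f^*>t\}$. So the sum of $W_I\mu(I)^2$ over all these intervals is at most $\ell(t)\delta(\ell(t))$.

Next consider those $s\ge1$ for which the average of $f$ on $H_s$ exceeds $t$. If there are any, let $x$ be their infimum. Then $H_x\subset\{f^*>t\}$, and
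$$\int_x^\infty\mu(H_s)^2dh(s)\le\int_0^\infty\Big(\ell(t)\wedge\frac{\delta(\ell(t))}y\Big)^2dy=2\ell(t)\delta(\ell(t)).$$
Multiply both estimates by $2t$ and integrate in $t$. $\square$

**Proof of Theorem 1.3.** We prove (3) first. Note that $\vartheta$ is non-decreasing and $\vartheta(1/N(t))=N(t)/t^2$.

*Part (3), sufficiency.* Suppose that $\delta\lesssim\vartheta$. Normalize $f\ge0$ so that $\|f^*\|_N=1$. Then $\ell(t)\le1/N(t)$, and
$$\int_0^\infty t\,\ell(t)\,\delta(\ell(t))\,dt\lesssim\int_0^\infty\ell(t)\frac{N(t)}t\,dt\le\mu(N(f^*))\le1.$$
By Lemma 5.2, $\mu(fGf)\lesssim\|f\|_N^2$. Since $G$ preserves positivity, $\mu(gGf)\le\mu((f+g)G(f+g))$ for $f,g\ge0$. Consequently
$$\|Gf\|_N^*\lesssim\|f\|_N.\tag{5.2}$$
In particular $\mathbb E_xT<\infty$ for $\mu$-almost every $x$. Optional stopping at $T$ gives, for $u\in\mathscr D$,
$$u=m(u)-G\mathcal Lu\qquad\mu\text{-a.e.}\tag{5.3}$$
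Now (1.2) follows from (5.2) and (5.3).

*Part (3), necessity.* Inequality (1.2) gives $\mathscr E(u)\lesssim\|\mathcal Lu\|_N^2$. Let $g$ be bounded with $\mu(g)=0$, and take $u=R_\lambda g$. By ergodicity, $-\mathcal Lu=g-\lambda R_\lambda g\to g$ boundedly and pointwise as $\lambda\to0$. Theorem 1.1 and Fatou's lemma give $\mathscr R(g)\lesssim\|g\|_N^2$.

Take $g=g_A$. Since $\|\mathbf 1_A\|_N^2=\mu(A)\vartheta(\mu(A))$ and $\mu(A)\lesssim\|\mathbf 1_A\|_N$, inequality (5.1) yields $\delta_A\lesssim\vartheta(\mu(A))$.

*Part (1).* Exponential convergence implies (1.2) with $N(t)=t^2$, because $u-\mu(u)=-\int_0^\infty P_t\mathcal Lu\,dt$. Hence it implies $\delta(1)<\infty$.

Conversely, let $\delta(1)<\infty$. Then $G$ is bounded on $L^2(\mu)$, and (1.2) holds with $N(t)=t^2$. We use the Gearhart–Prüss theorem [6, Theorem V.1.11]: a strongly continuous semigroup on a Hilbert space is exponentially stable if its resolvent is uniformly bounded on $\operatorname{Re}\zeta>0$. We verify this on the mean-zero subspace.

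Let $f$ be bounded with $\mu(f)=0$, and let $u=R_\zeta f$. By (1.2), $\|u\|_2\le C(\|f\|_2+|\zeta|\|u\|_2)$. This gives the required bound for $|\zeta|\le\varepsilon$, with $\varepsilon$ small.

For the other $\zeta$, put $G_\zeta f(x)=\mathbb E_x\int_0^Te^{-\zeta t}f(X_t)dt$. Regeneration at $T$ gives
$$R_\zeta f(x)=G_\zeta f(x)+\mathbb E_x[e^{-\zeta T}]\,\frac{m(G_\zeta f)}{1-\mathbb E_me^{-\zeta T}}.$$
Here $|G_\zeta f|\le G|f|$ and $m(G|f|)=\mu(|f|)/\mu(V)$. Since $T$ has a density, the Riemann–Lebesgue lemma shows that the denominator is bounded away from zero on $\{\operatorname{Re}\zeta\ge0,\ |\zeta|\ge\varepsilon\}$. This completes the verification.

*Part (2), necessity.* Let the resolvent be compact. By ergodicity, the kernel of $\mathcal L$ consists of the constants. So $\mathcal L$ has a compact inverse on the mean-zero subspace, and $\delta(1)<\infty$ by (3).

If $\mu(A_n)\to0$, then $g_n=g_{A_n}/\sqrt{\mu(A_n)}$ tends weakly to zero. Hence
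$$\mathscr R(g_n)\lesssim-\mu(g_n\mathcal L^{-1}g_n)\to0,$$
and (5.1) gives $\delta_{A_n}\to0$.

*Part (2), sufficiency.* Let $g\ge0$ be supported in $H_x$ with $\|g\|_2=1$, and put $\varepsilon=\mu(H_x)$. Split the integral in Lemma 5.2 at $t=\varepsilon^{1/4}$, and use $\ell(t)\le2\sqrt\varepsilon/t$ and $\|g^*\|_2\lesssim1$. For small $\varepsilon$ this gives
$$\mu(gGg)\lesssim\varepsilon+\sqrt\varepsilon\,\delta(1)+\delta(2\varepsilon^{1/4}).$$
The quadratic form of $G$ is nonnegative, because the semigroup killed at $T$ is contractive on $L^2(\mu)$. By Cauchy–Schwarz for this form,
$$\mu(gGf)\le2\sqrt{\mu(gGg)\mu(fGf)},\qquad f\ge0.$$
Thus $\|\mathbf 1_{H_x}G\|_{2\to2}\to0$ as $x\to\infty$. By (5.3), the set $\mathscr B=\{u\in\mathscr D:\|u\|_2+\|\mathcal Lu\|_2\le1\}$ has uniformly small tails in $L^2(\mu)$.

Fix a compact interval $B$. For $u\in\mathscr B$ we have $\mathscr E(u)\le1$. By (2.2), $u*\eta_r\to u$ in $L^2(B,\mu)$ uniformly on $\mathscr B$. For fixed $r$ and all $x,z\in B$,
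$$|(u*\eta_r)'(z)|\le C_{B,r}\Gamma(u)(x)^{1/2}.$$
Averaging in $x$ shows that the functions $u*\eta_r$ are equicontinuous on $B$. They are also bounded in $L^2(B,\mu)$. The Arzelà–Ascoli theorem now shows that $\mathscr B$ is precompact in $L^2(\mu)$. $\square$

## 6. Cauchy noise and the example

**Proof of Theorem 1.4.** The argument of $F$ is the Poisson integral of $-\arctan\beta$. Hence $\operatorname{Re}F>0$, and $\operatorname{Im}F=-\beta\operatorname{Re}F$ on $\mathbb R$.

For a nonzero measure $\nu$ with $\int(1+t^2)^{-1}d\nu<\infty$, put
$$F_\nu(\zeta)=\frac1{\pi i}\int\Big(\frac1{t-\zeta}-\frac t{1+t^2}\Big)\nu(dt).$$
Here $k(t)=1/(\pi t)$. So (2.1) says that $\nu$ is stationary exactly when, for some real $c$, the function $F_\nu+ic$ has boundary distribution $(1-i\beta)\nu$.

Suppose this holds. The nontangential limits of $F_\nu+ic$ are then $(1-i\beta)w$ almost everywhere, where $w$ is the density of the absolutely continuous part of $\nu$. They are nonzero almost everywhere, as for any analytic function with positive real part. The bounded harmonic function $\arg(F_\nu+ic)$ thus has boundary values $-\arctan\beta$. Hence $F_\nu+ic$ is a positive multiple of $F$.

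Normalize this multiple to be one. Then $\nu(dx)=\operatorname{Re}F(x)\,dx$, which is the stated formula for $\mu$. Clearly $\operatorname{Re}F(z+ir)\asymp p(z,r)$. With $\Lambda=\eta_r(\cdot-z)$ we have
$$\Big|K\Lambda(t)-\frac1\pi\frac{z-t}{(z-t)^2+r^2}\Big|\lesssim\pi_{z,r}(t),$$
and so $q(z,r)=-\operatorname{Im}F(z+ir)+O(p)$. Therefore $\Phi\asymp|F|$ and $W\asymp\operatorname{Re}(1/F)$. By Theorem 1.2, recurrence implies that the integral diverges.

Conversely, suppose that it diverges. The Herglotz representation gives $F=F_\nu+ic-ic'\zeta$, with $\nu=\operatorname{Re}F\,dx$ and $c'\ge0$. If $c'>0$, then $|1/F(ir)|\le1/(c'r)$, which contradicts divergence. So $c'=0$ and $\nu$ is stationary. Then $h(\infty)=\infty$, and Theorem 1.2 gives recurrence. $\square$

**Proof of Remark 1.5(a).** For $J\in\mathscr I$ let $x=\operatorname{dist}(J,0)/2$. By (1.3) and Lemma 2.1(a),
$$\delta_J\le\mu(J)\sup_{y\in J}\sum_{I\ni y}W_I\lesssim\mu(J)(1+h(x)).$$
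If $x\ge1$, then $J\subset H_x$. Since $v/\vartheta(v)$ is non-decreasing, each condition of Theorem 1.3 for the sets $H_x$ implies the same condition for the intervals. $\square$

**Proof of Example 1.6.** The measure $\nu$ is the invariant law of the stable Ornstein–Uhlenbeck process, which is a symmetric $\alpha$-stable law. So $p(0,r)\asymp r^{-\alpha}$ for $r\ge1$, and $q(0,r)=0$. This gives $h(x)\asymp x^\alpha$ for $x\ge2$.

Let $y\in I\in\mathscr I$ and $r=|I|$. If $|y|\ge4$, then at $(z_I,r)$,
$$p\asymp|y|^{-1-\alpha}(r+r^{1-\alpha}),\qquad|q|\asymp|y|^{-\alpha}.$$
Summing geometric series gives $\sum_{I\ni y}W_I\lesssim|y|^\alpha$. If $|y|<4$, then $W_I\lesssim r^{\alpha-1}$. This proves (1.3).

For $a=\log^\gamma(e+|x|)$ we have $\mu(H_x)\asymp x^{-\alpha}\log^{-\gamma}x$ for large $x$. The three stated criteria follow from Theorem 1.3.

Finally, let $\chi\ge0$ be a nonzero continuous function supported in $[0,1]$, and take
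$$\frac1{a(x)}=1+\sum_{n\ge1}2^n\chi(x-2^n).$$
Then $\mu(H_x)\asymp x^{-\alpha}$, so exponential convergence holds. Let $\phi_n=\phi(\cdot-2^n)$, where $\phi\in C_c^\infty$ equals one on $[0,1]$. For large $n$,
$$\operatorname{Var}_\mu(\phi_n)\gtrsim2^{-n\alpha},\qquad\mathscr E(\phi_n)\lesssim p(2^n,1)\asymp2^{-n(1+\alpha)}.$$
Hence the Poincaré inequality fails. $\square$
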